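\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\def\g{\mathfrak{g}}\def\k{\mathfrak{k}}\def\p{\mathfrak{p}}
\def\n{\mathfrak{n}}\def\z{\mathfrak{z}}\def\u{\mathfrak{u}}
\def\l{\mathfrak{l}}\def\r{\mathfrak{r}}\def\a{\mathfrak{a}}
\def\s{\mathfrak{s}}\def\h{\mathfrak{h}}\def\b{\mathfrak{b}}
\def\m{\mathfrak{m}}
\def\tr{\mathrm{tr}}\def\ad{\mathrm{ad}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\preuve}{\noindent\textbf{Proof:} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}
\numberwithin{equation}{section}

\title{The exact range of Rouvi\`ere's isomorphism\\ for symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
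\maketitle

\noindent\textbf{R\'esum\'e:} Nous donnons, pour une paire sym\'etrique
quelconque, une condition n\'ecessaire et suffisante pour que
l'application de Rouvi\`ere soit un isomorphisme d'alg\`ebres.

\medskip
\noindent\textbf{Abstract:} Rouvi\`ere's map from invariant polynomials
to invariant differential operators is known to be multiplicative for
several classes of symmetric pairs. We give a necessary and sufficient
condition. It applies to every symmetric pair, to each invariant
separately, and to functions, densities and algebraic line bundles
alike. The proof shows that the star product of an arbitrary pair is
computed, at a generic point, by a semisimple pair attached to that
point. Any failure of multiplicativity is already visible at order six,
and this order is optimal. For arbitrary line bundles the algebra of
invariant operators can be non-commutative. We identify it with the
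invariants of a Weyl algebra when $[\p,\p]$ lies in an abelian ideal.

\section*{Introduction}

Consider a symmetric pair $(\g,\sigma)$ over $\C$, with $\g$ of finite
dimension and not assumed to be reductive. Write $\k$ for the fixed
subalgebra of $\sigma$ and $\p$ for its $(-1)$-eigenspace. Real pairs
are covered by complexification. A character $\lambda$ of $\k$ defines
an algebra
\[
D_\lambda=\big(U(\g)/U(\g)\cdot\k^\lambda\big)^\k,\qquad
\k^\lambda=\{K-\lambda(K),\ K\in\k\},
\]
whose elements are the invariant differential operators on a line
bundle over $G/K$. Functions correspond to $\lambda=0$, and
half-densities to $\lambda=\delta:=\frac12\tr_\p\ad$. In these two cases
$D_\lambda$ is commutative \cite{Li,Du79}.

Let $\beta$ be the symmetrization. By the Poincar\'e--Birkhoff--Witt
theorem, \emph{Rouvi\`ere's map}
\[
R_\lambda=\beta\circ\partial(J^{1/2}):S(\p)^\k\longrightarrow D_\lambda,
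\qquad J(X)=\det{}_\p\Big(\frac{\sinh\ad X}{\ad X}\Big),
\]
is a filtered linear bijection. When is it an isomorphism of algebras?

The answer is positive for a Lie algebra viewed as a symmetric pair, by
Duflo's theorem \cite{Du77}. It is positive for solvable pairs, by
Rouvi\`ere \cite{Ro86}, and for quadratic pairs with an anti-invariant
form, by Alekseev and Meinrenken \cite{AM}. Torossian \cite{To03} proved
it on half-densities when generic points of $\p^*$ have $\sigma$-stable
polarizations satisfying Pukanszky's condition. Cattaneo and Torossian
\cite{CT} expressed the product of $D_\lambda$ through a function
$E(X,Y)$ built from Kontsevich's graphs. They used it to treat these
cases together, ending with the case of $\sigma$-stable polarizations
\cite[Theorem 8]{CT}. On the other hand, the answer is negative for most
spaces of rank one; see \cite{Ro14}. To our knowledge no necessary and
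sufficient condition has been given.

We give one here. To a generic $\xi\in\p^*$ we attach a semisimple pair
$\l_\xi$, by taking stabilizers along nilradicals repeatedly. The
differential $dP(\xi)$ of an invariant $P$ has an image in $\l_\xi$. The
main result, Theorem~\ref{main}, says the following.

\begin{quote}\emph{One has $R_\lambda(PQ)=R_\lambda(P)R_\lambda(Q)$ for
all $Q$ if and only if, for generic $\xi$, the element $dP(\xi)$ has no
component in a $\sigma$-stable simple ideal of $\l_\xi$.}\end{quote}

Here $P$ is homogeneous and $\lambda$ is \emph{of algebraic type},
meaning that it vanishes on the $\ad$-nilpotent elements of $[\p,\p]$.
This covers functions, all densities, all algebraic line bundles, and
every character when $\g$ is reductive. The criterion does not depend on
$\lambda$. It concerns the particular map $R_\lambda$. The existence of
some other isomorphism, which is the polynomial conjecture of
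\cite{To93}, is a different question and is not treated here.

\paragraph{Plan of the paper:}
Section~\ref{s1} recalls the function $E$, which is our starting point,
and draws some formal consequences of its shape.

In Section~\ref{s2} we show that the star product of $\g$ is computed at
$\xi$ by that of $\l_\xi$ (Theorem~\ref{reduction}). The chain of
stabilizers is the one used in Duflo's form of Mackey theory
\cite{Du82}. The cancellation along it extends the duality argument
given in \cite{CT} for the pairs of Alekseev and Meinrenken.

Section~\ref{s3} settles the semisimple case by means of the radial part
of the Casimir operator.

In Section~\ref{s4} we prove the criterion and show that order six is
optimal. We obtain new pairs for which $R_\lambda$ is an isomorphism,
some without $\sigma$-stable polarizations, and we give the complete
answer for affine Grassmannians.

Section~\ref{s5} concerns characters that are not of algebraic type.
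There our result is partial. We prove a non-commutative isomorphism
theorem when $[\p,\p]$ lies in an abelian ideal (Theorem~\ref{weyl}).

\section{Reminders on the function $E(X,Y)$}\label{s1}

\subsection{The star product}

For a space $W$ with an involution, $W^\pm$ denote the eigenspaces. A
\emph{$\sigma$-module} is a finite-dimensional $\g$-module
$W=W^+\oplus W^-$ such that $\k$ preserves $W^\pm$ and $\p$ exchanges
them. We view $S(\p)$ as the polynomials on $\p^*=\k^\perp$.

The construction of \cite{CT} provides two universal objects. The first
is a Lie series $H(X,Y)=\frac12[X,Y]+\cdots$ with terms of even degree.
The second is a family of wheels $\Gamma$, finite in each degree. Each
wheel has a weight $w_\Gamma$ and carries Lie monomials $Z_1,\dots,Z_n$
in $X,Y$, of positive even total degree. For a $\sigma$-module $W$ and
$X,Y\in\p$, put
\begin{equation}\label{tau}
\tau_W(X,Y)=\sum_\Gamma w_\Gamma\Big(\tr_{W^-}(Z_1\cdots Z_n)
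+(-1)^{n-1}\tr_{W^+}(Z_n\cdots Z_1)\Big).
\end{equation}

\paragraph{Theorem (Cattaneo--Torossian)} \emph{Put $\mu=\lambda-\delta$
and $E=\exp\big(\mu(H)+\tau_\g\big)$. For $P,Q\in S(\p)^\k$ one has
$R_\lambda(P)R_\lambda(Q)=R_\lambda(P\star Q)$, where}
\[
(P\star Q)(\xi)=E(\partial_{\xi_1},\partial_{\xi_2})\,
P(\xi_1)Q(\xi_2)\big|_{\xi_1=\xi_2=\xi}.
\]

This combines \S3.1, Proposition 7, Theorem 4 and \S4.2 of \cite{CT}.
The shift by $\delta$ was omitted there and restored in \cite{CRT}. We
only use that the shift is a multiple of $\tr_\p\ad$.

Let $\star_n$ be the contribution of the part of degree $n$ of $E$. It
preserves invariants, lowers the degree by $n$, and vanishes for odd
$n$. By homogeneity $\sum s^n\star_n$ is associative on invariants for
every $s$. The quadratic terms of \eqref{tau} vanish, so
\begin{equation}\label{star2}
(P\star_2Q)(\xi)=\tfrac12\,\mu\big([dP(\xi),dQ(\xi)]\big).
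\end{equation}

\subsection{Formal properties}

Let $W^\dagger$ be the dual of the $\sigma$-module $W$, graded by
$(W^\dagger)^\pm=(W^\mp)^*$.

\begin{lem}\label{formal}
\begin{enumerate}
\item[(a)] $\tau_W$ is additive in exact sequences of $\sigma$-modules.
\item[(b)] $\tau_{W^\dagger}=-\tau_W$.
\item[(c)] If $\p W^+=0$, then $\tau_W=0$.
\item[(d)] If a $\sigma$-stable ideal $\n$ acts nilpotently on $W$, then
$\tau_W(X,Y)$ depends only on $X,Y$ modulo $\n$.
\item[(e)] Let $\lambda$ be of algebraic type and let $\s\subset\g$ be a
$\sigma$-stable subalgebra with radical $\r$. For $X,Y\in\s^-$, the
series $\mu(H(X,Y))$ depends only on $X,Y$ modulo $\r$.
\end{enumerate}
\end{lem}

\preuve Traces are additive, which gives (a). For (b), use
\[
\tr_{(W^\dagger)^\pm}(Z_1\cdots Z_n)=(-1)^n\,\tr_{W^\mp}(Z_n\cdots Z_1).
\]
In (c), any product of two elements of $\p$ acts by zero, and each term
of \eqref{tau} has degree at least $2$. For (d), apply (a) to the
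filtration $\n^jW$.

In (e), changing $X,Y$ by elements of $\r^-$ changes each homogeneous
term of $H$ by an element of $[\s,\r]\cap[\p,\p]$. The elements of
$[\s,\r]$ act nilpotently on every finite-dimensional $\s$-module
\cite[\S5.3]{Bo}, in particular on $\g$. Both $\lambda$ and $\delta$
therefore vanish on $[\s,\r]\cap[\p,\p]$. \fin

Until the end of Section~\ref{s4}, $\lambda$ is of algebraic type.

\section{Reduction to a semisimple pair}\label{s2}

\subsection{The chain attached to a linear form}

Fix $\xi\in\p^*$. Starting from $\g_0=\g$, let $\n_i$ be the largest
nilpotent ideal of $\g_i$, and put
\[
\g_{i+1}=\{Z\in\g_i,\ \xi([Z,\n_i])=0\}.
\]
Put also $\z_0=\u_0=0$ and
\[
\z_{i+1}=\n_i\cap\g_{i+1},\qquad \u_{i+1}=\u_i+\n_i,\qquad
\A_i=\{\eta\in\p^*,\ \eta=\xi\text{ on }\u_i\}.
\]
The subspaces $\g_i,\n_i,\z_i,\u_i$ are $\sigma$-stable. The space $\z_i$
is a nilpotent ideal of $\g_i$, and $\xi([\g_i,\z_i])=0$. Hence
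$\z_i\subset\z_{i+1}\subset\n_i$. By induction,
\begin{equation}\label{inter}
\u_i\cap\g_i=\z_i,\qquad \u_{i+1}\cap\g_i=\n_i.
\end{equation}
Every $\eta\in\A_i$ gives rise to the same $\g_j$ and $\A_j$ as $\xi$,
for $j\le i$.

Choose $m$ with $\g_{m+1}=\g_m$. Write $\g_\xi=\g_m$, let $\r$ be its
radical, and put
\[
\l=\l_\xi=\g_\xi/\r .
\]
We identify $\l$ with a $\sigma$-stable Levi subalgebra of $\g_\xi$,
which exists by \cite{Mo}. Since
$[\l,\r]=[\l,[\l,\r]]\subset[\g_m,\n_m]$, we have
\begin{equation}\label{levi}
\xi([\l,\r])=0.
\end{equation}

\begin{defi}
The form $\xi$ is \emph{admissible} if, for every $i$, the bilinear form
$(X,N)\mapsto\eta([X,N])$ on $\g_i^-\times\n_i^+$ attains at $\eta=\xi$
its maximal rank among the $\eta\in\A_i$.
\end{defi}

\begin{lem}\label{dense}
The admissible forms are Zariski dense in $\p^*$. If $\xi$ is
admissible, so is every point of $\A_{m+1}$, with the same chain.
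\end{lem}

\preuve The $i$-th condition depends only on the restriction of $\xi$ to
$\u_{i+1}$, and it is automatic for $i>m$. This gives the second
assertion. If $\xi$ satisfies the conditions of index $<i$, then so does
every point of $\A_i$, and the $i$-th condition holds on a non-empty
open subset of $\A_i$. Since $m$ can be taken $\le\dim\g$, density
follows by induction. \fin

\begin{lem}\label{diff}
If $P\in S(\p)^\k$ and $\eta\in\A_i$, then $dP(\eta)\in\g_i^-$.
Consequently, for $\eta\in\A_i$, the value $P(\eta)$ depends only on
$\eta|_{\g_i}$.
\end{lem}

\preuve Put $X=dP(\eta)\in\p$. Invariance gives $\eta([X,\k])=0$, and
$\eta([X,\p])=0$ because $[\p,\p]\subset\k$. If $j<i$ and $X\in\g_j$,
then $\xi([X,\n_j])=\eta([X,\n_j])=0$, so $X\in\g_{j+1}$. \fin

\subsection{Restriction of the function $E$}

On $\g_i^-\times\g_i^-$ consider the series
\[
E_i=\exp\big(\mu(H)+\tau_{\g_i/\z_i}\big),\qquad\text{so that }E_0=E.
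\]
By Lemma~\ref{formal}\,(d) and (e), it depends only on $X,Y$ modulo
$\n_i$.

\begin{prop}\label{restr}
If $\xi$ is admissible, the restriction of $E_i$ to
$\g_{i+1}^-\times\g_{i+1}^-$ is $E_{i+1}$.
\end{prop}

\preuve Consider the pairing $(Z,N)\mapsto\xi([Z,N])$ on
$\g_i\times\n_i$. It is $\g_{i+1}$-invariant, because $\xi$ vanishes on
$[\g_{i+1},\n_i]$. It pairs eigenspaces of opposite signs. Its left
kernel is $\g_{i+1}$. Call $\n^0$ its right kernel, so that
$\z_i\subset\n^0\subset\z_{i+1}$. The restriction of the pairing to
$\n_i\times\n_i$ has kernel $\z_{i+1}$. We obtain isomorphisms of
$\sigma$-modules over $\g_{i+1}$:
\[
\g_i/\g_{i+1}\simeq(\n_i/\n^0)^\dagger,\qquad
\n_i/\z_{i+1}\simeq(\n_i/\z_{i+1})^\dagger.
\]
By Lemma~\ref{formal}\,(a) and (b), the second gives
$\tau_{\n_i/\z_{i+1}}=0$. The first then gives
$\tau_{\g_i/\g_{i+1}}=-\tau_{\z_{i+1}/\n^0}$. The filtration
$\z_i\subset\n^0\subset\z_{i+1}\subset\g_{i+1}\subset\g_i$ now yields
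\[
\tau_{\g_i/\z_i}=\tau_{\g_{i+1}/\z_{i+1}}+\tau_{\n^0/\z_i}
\qquad\text{on }\g_{i+1}^-\times\g_{i+1}^-.
\]

It remains to show that the last term vanishes. We use the maximal rank
argument of Duflo and Vergne \cite{DV}. The form $\xi([X,N])$ on
$\g_i^-\times\n_i^+$ has left kernel $\g_{i+1}^-$ and right kernel
$(\n^0)^+$. Let $\eta'\in\p^*$ vanish on $\u_i$. If
$\eta'([X,N])\neq0$ for some $X,N$ in these kernels, the rank at
$\xi+s\eta'\in\A_i$ is larger than at $\xi$ for small $s\ne0$. This
contradicts admissibility. Hence, by \eqref{inter},
\[
[\g_{i+1}^-,(\n^0)^+]\subset\u_i\cap\g_i=\z_i .
\]
Lemma~\ref{formal}\,(c) gives $\tau_{\n^0/\z_i}=0$. \fin

\subsection{The reduction theorem}

Consider the affine subspace
\[
\Sigma_\xi=\{\eta\in\A_{m+1},\ \eta=\xi\text{ on }\r\}.
\]
By \eqref{inter} we have $(\u_{m+1}+\r)\cap\g_\xi=\r$. So restriction
maps $\Sigma_\xi$ onto $(\l^-)^*$. By Lemma~\ref{diff}, each
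$P\in S(\p)^\k$ defines a polynomial $r_\xi P\in S(\l^-)$ through
\[
r_\xi P(\eta|_\l)=P(\eta),\qquad\eta\in\Sigma_\xi.
\]
The differential of $r_\xi P$ at $\eta|_\l$ is the image of
$dP(\eta)\in\g_\xi$ in $\l$. The identity $\eta([\l^+,dP(\eta)])=0$ and
\eqref{levi} then show that $r_\xi P$ is $\l^+$-invariant.

We equip $S(\l^-)^{\l^+}$ with the star product of the pair $\l$ for the
character $\mu|_{\l^+}$. The character $\delta$ of a semisimple pair is
zero, so no shift occurs.

\begin{theo}\label{reduction}
Let $\xi$ be admissible. For all $P,Q\in S(\p)^\k$ and all $n\ge0$,
\[
r_\xi(P\star_nQ)=r_\xi P\star_n r_\xi Q .
\]
An invariant killed by $r_\xi$ for a Zariski dense set of admissible
$\xi$ is zero.
\end{theo}

\preuve For $\eta\in\A_i$, the Taylor expansion of $P|_{\A_i}$ at $\eta$
is an element $P_{i,\eta}$ of $S(\p/\u_i^-)$. By Lemma~\ref{diff} and
\eqref{inter}, it lies in the subalgebra $S(\g_i^-/\z_i^-)$. Denote by
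$\langle\,,\rangle$ the pairing between the symmetric algebra of a space
and formal series on that space. We claim that
\begin{equation}\label{claim}
(P\star_nQ)(\eta)=\big\langle P_{i,\eta}\otimes Q_{i,\eta},\,
E_i^{(n)}\big\rangle\qquad(\eta\in\A_i),
\end{equation}
where $E_i^{(n)}$ is the part of degree $n$ of $E_i$.

For $i=0$ this is the definition. Assume it for $i$, and let
$\eta\in\A_{i+1}$. Since $E_i$ factors through $\g_i^-/\n_i^-$, only the
images of $P_{i,\eta}$ and $Q_{i,\eta}$ in $S(\g_i^-/\n_i^-)$ matter. By
\eqref{inter}, this algebra embeds in $S(\p/\u_{i+1}^-)$, and the images
are $P_{i+1,\eta}$ and $Q_{i+1,\eta}$. They lie in
$S(\g_{i+1}^-/\z_{i+1}^-)$. So $E_i$ may be replaced by its restriction
to $\g_{i+1}^-\times\g_{i+1}^-$, which is $E_{i+1}$ by
Proposition~\ref{restr}. This proves \eqref{claim}.

For $i=m+1$ we have $\g_i/\z_i=\g_m/\n_m$, which is the product of $\l$
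and an abelian algebra. By Lemma~\ref{formal}\,(a), (c) and (e), the
series $E_{m+1}$ factors through $\l^-$ and equals the function $E$ of
$\l$. For $\eta\in\Sigma_\xi$, the image of $P_{m+1,\eta}$ in $S(\l^-)$
is the Taylor expansion of $r_\xi P$ at $\eta|_\l$. This gives the
formula. The last assertion follows from $P(\xi)=r_\xi P(\xi|_\l)$. \fin

\section{The semisimple case}\label{s3}

Let $\l$ be a semisimple pair and $\mu$ a character of $\l^+$. Write
$\l$ as the product of its minimal $\sigma$-stable ideals $\l_j$, and
discard those contained in $\l^+$. Each remaining factor is of one of
two types:

\smallskip
-- \emph{group type}: two simple ideals exchanged by $\sigma$;

-- \emph{simple type}: a simple ideal on which $\sigma\neq1$.

\smallskip\noindent
The algebra $I=S(\l^-)^{\l^+}$ is the tensor product of the algebras
$I_j$ of the factors, and $E$ is the product of their functions $E$. Let
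$\a=\bigoplus\a_j$ be a Cartan subspace, with Weyl group $W$. By
Chevalley's theorem $I=\C[\a^*]^W$. The $\a_j$ are irreducible and
pairwise non-isomorphic $W$-modules.

\subsection{Product with the Casimir element}

Assume here that $\l$ is of simple type. Let $C\in I$ be the quadratic
invariant dual to the Killing form. Let $\Phi$ be the restricted root
system, with multiplicities $m_\alpha$, and put
\[
f(s)=\frac1{\sinh^2s}-\frac1{s^2}
=-\frac13+\frac{s^2}{15}-\frac{2s^4}{189}+\cdots.
\]

A germ $\varphi$ of invariant function on $\l^-$ defines a local section
$\tilde\varphi$ of the line bundle, by
$\tilde\varphi(\exp(X)k)=\varphi(X)e^{\mu(\log k)}$. For $Q\in I$,
\[
(R_\mu(Q)\tilde\varphi)(1)=\langle Q,J^{1/2}\varphi\rangle.
\]
Up to a constant, $R_\mu(C)$ is the Casimir operator, so it is central
in $D_\mu$. It acts on $\varphi$ by an operator $L$.

We use the classical formulas for the radial part of $L$ and for its
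conjugate by the square root of the density \cite[Part I, \S2.1 and
Ch.~5]{HS}. Together with their flat limits, they give
$J^{1/2}LJ^{-1/2}=\partial(C)+V$ on invariant germs, where on $\a$
\begin{equation}\label{pot}
V=\mathrm{const}-\frac14\sum_{\alpha>0}
m_\alpha(m_\alpha+2m_{2\alpha}-2)\,|\alpha|^2f(\alpha)
+d\sum_{i=1}^r\frac1{\cosh^2e_i}.
\end{equation}
The last sum is absent if $\mu=0$. If $\mu\ne0$, the pair is Hermitian,
$\Phi$ is of type $C_r$ or $BC_r$ with long roots $\pm2e_i$, and $d$ is
a constant.

Let $V_{2k}$ be the part of degree $2k$ of $V$, extended to an invariant
polynomial on $\l^-$. Transposing, we get $C\star Q=CQ+V(\partial)Q$.
Therefore
\begin{equation}\label{cas}
C\star_{2k+2}Q=V_{2k}(\partial)Q\qquad(k\ge1,\ Q\in I).
\end{equation}

\begin{lem}\label{V}
If $\l$ is of simple type, $V_2$ and $V_4$ are not both zero.
\end{lem}

\preuve Since $\cosh^{-2}s=f(s)-4f(2s)$, we can write
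\[
V=\mathrm{const}+\sum_{\alpha>0}c_\alpha|\alpha|^2f(\alpha).
\]
The sum runs over $\Phi$ if $\mu=0$, and over $BC_r\supset\Phi$
otherwise. The coefficient $c_\alpha$ depends only on the length of
$\alpha$. The last term of \eqref{pot} makes opposite contributions to
$c_{e_i}$ and $c_{2e_i}$. Hence, on a ray of roots of total multiplicity
$M=m_\alpha+m_{2\alpha}$, the coefficients add up to $-\frac14M(M-2)$.

Suppose that $V_2=V_4=0$. Applying the Laplacian of $\a$ once to $V_2$
and twice to $V_4$ gives
\[
\sum c_\alpha|\alpha|^4=\sum c_\alpha|\alpha|^6=0 .
\]
If there are at most two root lengths, all the $c_\alpha$ vanish. For
$BC_r$ with $r\ge2$, the coefficient of $e_1^2e_2^2$ in $V_4$ shows that
$c_{e_1\pm e_2}=0$. Two lengths remain, and the same conclusion holds.

Thus $M=2$ on every ray. By the table of multiplicities
\cite[Ch.~X, Table VI]{He78}, this does not happen for an involution of
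a simple complex Lie algebra. \fin

\subsection{The criterion for semisimple pairs}

We return to an arbitrary semisimple pair.

\begin{prop}\label{ss}
Let $P\in I$, not necessarily homogeneous.
\begin{enumerate}
\item[(a)] If $P$ involves only the factors of group type, then
$P\star Q=PQ$ for all $Q\in I$.
\item[(b)] If $P\star_4Q=P\star_6Q=0$ for all $Q\in I$, then $P$
involves only the factors of group type.
\end{enumerate}
\end{prop}

\preuve (a) On a factor of group type, $\mu$ vanishes because $\l_j^+$
is semisimple. The difference of the two Killing forms identifies $\l_j$
with $\l_j^\dagger$, so $\tau_{\l_j}=0$ by Lemma~\ref{formal}\,(b). Thus
$E=1$ on this factor. On the other factors we only use that $1$ is the
unit.

(b) Let $\l_j$ be of simple type, and let $C$ and $V$ be attached to it
as above. Formula \eqref{cas} holds for all $Q\in I$, and $C$ is central
for $\star$. The operation $\star_2$ vanishes on $I$ by \eqref{star2},
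since the differentials of invariants lie in $\a$ along $\a^*$.

For the product $\sum s^n\star_n$ we have
$C\star(P\star Q)=P\star(C\star Q)$. By the hypothesis on $P$, the
coefficients of $s^4$ and $s^6$ in this identity read
\[
V_{2k}(\partial)(PQ)=P\,V_{2k}(\partial)Q\qquad(k=1,2;\ Q\in I).
\]
On the regular set of $\a^*$, the radial part of $V_{2k}(\partial)$ has
principal symbol $V_{2k}|_{\a}$ \cite[Ch.~II]{He84}. Its commutator with
$P$ kills $I$, which contains local coordinates, so the commutator is
zero. Its symbol of order $2k-1$ gives
\[
\langle dV_{2k}(X),dP(\eta)\rangle=0\qquad(X\in\a_j,\ \eta\in\a^*).
\]
By Lemma~\ref{V} we can choose $k$ with $V_{2k}\ne0$. The forms
$dV_{2k}(X)$ then span a non-zero $W$-stable subspace of $\a_j^*$, hence
all of it. So $dP$ has no component in $\a_j$. \fin

\section{The range of Rouvi\`ere's isomorphism}\label{s4}

\subsection{The image of the reduction map}

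The map $r_\xi$ need not be surjective, since polynomial invariants need
not separate generic orbits. The next lemma gets around this.

\begin{lem}\label{image}
There is a product $\l'$ of factors of $\l_\xi$ such that the algebra
$A=r_\xi(S(\p)^\k)$ consists of invariants of $\l'$, and contains a
system of local coordinates at a generic point of $(\a\cap\l')^*$.
\end{lem}

\preuve Let $Q\in S(\p)^\k$. The coefficients of the characteristic
polynomial of $\ad_\g\,dQ(\eta)$ are invariant polynomials in $\eta$.
Take $\eta\in\Sigma_\xi$ with $\eta|_\l\in\a^*$. Then $dQ(\eta)$ lies in
$\g_\xi$ and has image $d(r_\xi Q)\in\a$ in $\l$. So, for each
restricted root $\alpha$ of $\l$, the number
$\alpha(d\,r_\xi Q)=\partial_\alpha(r_\xi Q)$ is an eigenvalue of
$\ad_\g\,dQ(\eta)$. This shows that $\partial_\alpha F$ is integral over
$A$ for every $F\in A$.

Let $T\subset\C(\a^*)\otimes\a$ be the span over $\C(\a^*)$ of the
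differentials $dF$, $F\in A$. It contains the differential of any
function algebraic over $A$, hence $d(\partial_\alpha F)=\partial_\alpha
dF$. The roots span $\a^*$, so $T$ is stable under all constant
derivations. Its reduced echelon basis therefore has constant entries,
and $T=\C(\a^*)\otimes\a'$ for a subspace $\a'\subset\a$. This subspace
is $W$-stable, so it is a sum of some of the $\a_j$. We take for $\l'$
the product of the corresponding factors. \fin

\subsection{The main theorem}

\begin{theo}\label{main}
Let $(\g,\sigma)$ be any symmetric pair and $\lambda$ a character of
algebraic type. For a homogeneous $P\in S(\p)^\k$, the following
conditions are equivalent.
\begin{enumerate}
\item[(i)] $R_\lambda(PQ)=R_\lambda(P)R_\lambda(Q)$ for all
$Q\in S(\p)^\k$.
\item[(ii)] For every homogeneous $Q\in S(\p)^\k$, the operator
$R_\lambda(PQ)-R_\lambda(P)R_\lambda(Q)$ has order less than
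$\deg P+\deg Q-6$.
\item[(iii)] For every admissible $\xi$, the image of $dP(\xi)$ in
$\l_\xi$ has no component in a $\sigma$-stable simple ideal.
\end{enumerate}
\end{theo}

\preuve Clearly (i) implies (ii).

Assume (ii). Then $P\star_4Q=P\star_6Q=0$ for every invariant $Q$. Fix
an admissible $\xi$, and take $A$ and $\l'$ from Lemma~\ref{image}. By
Theorem~\ref{reduction}, the invariant differential operators
\[
F\mapsto r_\xi P\star_nF\qquad(n=4,6)
\]
of the pair $\l'$ kill $A$. Their radial parts thus kill all polynomials
in a system of local coordinates, and so they are zero. Hence these
operators kill every invariant of $\l'$. By Proposition~\ref{ss}\,(b),
$r_\xi P$ involves only factors of group type. Its differential at
$\xi|_\l$ is the image of $dP(\xi)$, and (iii) follows.

Assume (iii), and let $\xi$ be admissible. By Lemma~\ref{dense}, all
points of $\Sigma_\xi$ are admissible and have the same chain. So
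$d(r_\xi P)$ has no component in a factor of simple type, at any point.
Proposition~\ref{ss}\,(a) and Theorem~\ref{reduction} give
$r_\xi(P\star Q-PQ)=0$. The admissible forms are dense, so
$P\star Q=PQ$. \fin

\paragraph{Remark 1:} The number $6$ in (ii) cannot be lowered. Take the
pair $(\mathfrak{sl}_4,\mathfrak{gl}_3)$ and $\lambda=0$. It has rank
one, with $m_\alpha=4$ and $m_{2\alpha}=1$. In \eqref{pot}, $V$ is a
constant plus a multiple of $4f(\alpha)-f(2\alpha)$, so $V_2=0$. By
\eqref{cas}, $C\star Q-CQ$ has degree at most $\deg C+\deg Q-6$ for all
$Q$. Yet (iii) fails for $P=C$.

\medskip
Let $\k(\xi)\oplus\p(\xi)$ be the stabilizer of $\xi$ in $\g$. The space
$\p(\xi)$ is conormal to the orbit of $\xi$ in $\p^*$. We say that
\emph{there are enough invariants} if their differentials span $\p(\xi)$
for generic $\xi$.

\begin{cor}\label{cor}
\begin{enumerate}
\item[(a)] The map $R_\lambda$ is an algebra isomorphism if and only if
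(iii) holds for a set of homogeneous generators of $S(\p)^\k$. In
particular, if this is so for one character of algebraic type, it is so
for all of them.
\item[(b)] If $\l_\xi$ has no factor of simple type for a Zariski dense
set of admissible $\xi$, then $R_\lambda$ is an algebra isomorphism.
When there are enough invariants, the converse holds.
\end{enumerate}
\end{cor}

\preuve Part (a) follows from Leibniz's rule. The first half of (b)
follows from Theorem~\ref{reduction} and Proposition~\ref{ss}\,(a).

For the converse, it suffices to show that the image of $\p(\xi)$ in
$\l_\xi$ meets every factor $\l_j$ of simple type non-trivially. Choose
$X\ne0$ in $\l_j^-$ with $\xi([X,\l])=0$. The vector dual to
$\xi|_{\l_j}$ will do if that form is non-zero, and any vector will do
otherwise. By \eqref{levi}, $X$ stabilizes $\xi|_{\g_m}$.

Suppose that $X'\in\g_{i+1}^-$ stabilizes $\xi|_{\g_{i+1}}$. The form
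$\xi([X',\cdot])$ on $\g_i$ vanishes on $\g_{i+1}$, so it equals
$\xi([N,\cdot])$ for some $N\in\n_i^-$. Then $X'-N$ stabilizes
$\xi|_{\g_i}$, and so lies in $\g_{i+1}$. Hence
$N\in\z_{i+1}\subset\r$. By descending induction, $X$ is congruent
modulo $\r$ to an element of $\p(\xi)$. \fin

\subsection{Examples}

\subsubsection{Solvable pairs and Lie algebras}

If $\g$ is solvable, then $\l_\xi=0$. If $\sigma$ exchanges the two
factors of $\g=\s\times\s$, then each $\g_i$ is a product of two
subalgebras exchanged by $\sigma$, so $\l_\xi$ has only factors of group
type. These are the theorems of Rouvi\`ere and Duflo. They are not
independent proofs, since \cite{CT} relies on those results.

\subsubsection{Truncated current algebras}

\begin{prop}
Let $(\s,\sigma)$ be any symmetric pair, and let $\mathcal{O}$ be a
local commutative $\C$-algebra of finite dimension at least $2$. Then
$R_\lambda$ is an algebra isomorphism for $\g=\s\otimes\mathcal{O}$.
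\end{prop}

\preuve Let $\m$ be the maximal ideal of $\mathcal{O}$, and choose
$e\ne0$ in $\m$ with $\m e=0$. The ideal $\n_0$ contains $\s\otimes\m$.
Hence the image of $\g_1$ in $\s$ stabilizes the form
$\eta=\xi|_{\s\otimes e}$. For generic $\eta$, the rank argument of
Proposition~\ref{restr} gives $[\s^+(\eta),\s^-(\eta)]=0$, as in
\cite{To93}. The pair $\l_\xi$ is a subquotient of $\s(\eta)$, so
$[\l_\xi^+,\l_\xi^-]=0$. For a semisimple pair this forces $\l_\xi^-=0$.
Corollary~\ref{cor}\,(b) applies. \fin

The case $\mathcal{O}=\C[T]/T^2$ is that of the Takiff pairs in
\cite{CT}. Take instead $\mathcal{O}=\C[T]/T^3$ and
$(\s,\s^+)=(\mathfrak{sl}_2,\mathfrak{so}_2)$. This pair is not
solvable. It has no anti-invariant scalar product, since
$\dim\k\ne\dim\p$.

Its generic forms have no $\sigma$-stable polarization either. Indeed,
after conjugation their stabilizer is $\a\otimes\mathcal{O}$, of
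dimension $3$, so polarizations have dimension $6$. A $\sigma$-stable
subalgebra containing $\a\otimes\mathcal{O}$ has equal dimensions in the
two root spaces of $\a$, so its dimension is odd. This pair is thus
covered by none of the results quoted in the introduction.

\subsubsection{Affine Grassmannians}

The space of affine $n$-planes in dimension $n+r\ge3$, with $n,r\ge1$,
corresponds to
\[
\g=\mathfrak{so}_{n+r}\ltimes\C^{n+r},\qquad
\k=(\mathfrak{so}_n\times\mathfrak{so}_r)\ltimes\C^n .
\]

\begin{prop}
For this pair, $R_\lambda$ is an algebra isomorphism if and only if
$r=1$, or $(n,r)$ is one of $(1,2)$, $(1,4)$, $(3,2)$.
\end{prop}

\preuve Write points of $\g^*$ as $(\omega,v)$, with
$\omega\in\Lambda^2\C^{n+r}$ and $v\in\C^{n+r}$. For generic
$\xi\in\p^*$, the vector $v\in\C^r$ is not isotropic, and
$\g_\xi=\g_1=\mathfrak{so}_{n+r-1}\ltimes\C^{n+r}$. So $\l_\xi=0$ if
$n+r=3$. Otherwise $\l_\xi=\mathfrak{so}_{n+r-1}$, with fixed subalgebra
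$\mathfrak{so}_n\times\mathfrak{so}_{r-1}$. This pair has no factor of
simple type exactly when $r=1$ or $\{n,r-1\}=\{1,3\}$. In the listed
cases we conclude by Corollary~\ref{cor}\,(b).

In the other cases, consider the invariant $|v\wedge\omega|^2$. Its
image under $r_\xi$ is a non-zero multiple of the quadratic invariant of
$\l_\xi$. This involves every factor, so (iii) fails at some point of
$\Sigma_\xi$. \fin

\section{Case of an arbitrary character}\label{s5}

When $\lambda$ is not of algebraic type, $D_\lambda$ need not be
commutative; see \cite[\S1.2]{To07}. The natural object to compare it
with is then the algebra of invariants of the Weyl algebra
\[
W_\lambda(\p)=T(\p)\big/\big(XY-YX-\lambda([X,Y])\big).
\]
We do not know whether $D_{\lambda+\delta}\simeq W_\lambda(\p)^\k$ for
every pair and every character. We prove it for one class of pairs, for
which $\delta$ vanishes on $[\p,\p]$ and so plays no role. The argument
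is the usual Mackey reduction along an abelian ideal, carried out in a
family and up to codimension two.

\begin{theo}\label{weyl}
Assume that $[\p,\p]$ lies in an abelian ideal of $\g$. For every
character $\lambda$ of $\k$ there is an isomorphism of filtered algebras
$W_\lambda(\p)^\k\simeq D_\lambda$ inducing the identity on $S(\p)^\k$.
\end{theo}

\preuve Put $\h=[\p,\p]$ and $\b=[\h,\p]$. Then $\h\oplus\b$ is an
abelian ideal. Let $U$ be the $\C[s,t]$-algebra generated by
$\h\oplus\p$ with the relations
\[
KK'=K'K,\qquad KX-XK=[K,X],\qquad XY-YX=t[X,Y]+s\lambda([X,Y]),
\]
for $K,K'\in\h$ and $X,Y\in\p$. These brackets satisfy the Jacobi
identity, so the Poincar\'e--Birkhoff--Witt theorem applies. We grade $U$
by giving $\h$ degree $0$, $\p$ degree $1$, and $s,t$ degree $2$. The
algebra $\k$ acts on $U$ by derivations.

Put $M=U/U\h$ and $A=\{x\in M,\ \h x=0\}$. Symmetrization identifies $A$
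with $S(\p)^\h[s,t]$. The algebra $A^\k$ specializes to $D_\lambda$ at
$(s,t)=(1,1)$, and to $W_\lambda(\p)^\k$ at $(1,0)$. It therefore
suffices to construct a graded, $\k$-equivariant isomorphism of
$\C[s,t]$-algebras $A\simeq(A/tA)[t]$ that is the identity modulo $t$.

Let $B=S(\b)[s,t]\subset A$, and let $(X_i)$ be a basis of a complement
of $\b$ in $\p$. The ordered monomials in the $X_i$ form a basis of $M$
as a right $B$-module. We filter $M$ by their length, and call $N$ the
part of length $\le1$. An element $K\in\h$ acts $B$-linearly on $M$. It
sends $b_0+\sum X_ib_i\in N$ to $\sum[K,X_i]b_i$, which does not involve
$t$.

Put $L=N\cap A$. The quotient $N/L$ is torsion-free and defined over
$S(\b)$. Hence $L/B$ is a subbundle of $N/B$ outside a closed subset of
$\b^*$ of codimension at least $2$. Cover the complement of this subset
by open sets $\{h\ne0\}$, with $h\in S(\b)$, over which $L/B$ is a free
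direct summand.

Since $\ad\,h$ is locally nilpotent on $A$, the localization
$A_h=A\otimes_BB_h$ is an algebra. The leading term of an element of
$A_h$ is killed by the derivations $X_i\mapsto[K,X_i]$, for $K\in\h$. It
therefore lies in the symmetric algebra of $L_h/B_h$. It follows that
the ordered monomials in a basis of $L_h$ modulo $B_h$ form a basis of
$A_h$. So the algebra $A_h$ is determined by the $B_h$-module $L_h$ and
its commutators.

In $U$ we have, for $b,b'\in B$,
\[
[X_ib,X_jb']=[X_i,X_j]\,bb'+X_j[X_i,b']\,b-X_i[X_j,b]\,b'.
\]
Every term containing $t$ that is produced by a commutator on the right,
or by a commutator $[X_i,b]$, has a factor in $\h$. This factor commutes
with $B$, so the term vanishes in $M$. The bracket of $L_h$ is thus
independent of $t$.

We obtain a unique isomorphism $A_h\simeq(A/tA)_h[t]$ that is the
identity on $L_h$. By uniqueness these isomorphisms agree on overlaps,
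and they commute with $\k$ and with the grading derivation. Since $M$ is
free over $B$ and we have removed only a subset of codimension at least
$2$, we have $A=\bigcap_hA_h$. The same holds for $A/tA$. This gives the
required isomorphism. \fin

\paragraph{Remark 2:} Take $\k=\langle K,Z\rangle$ and
$\p=\langle X_1,X_2,Y_1,Y_2\rangle$, with non-zero brackets
$[X_1,X_2]=K$ and $[K,X_i]=Y_i$, $[X_i,Y_i]=Z$. Let $\lambda(Z)=1$. The
invariants are generated by $Y_1$, $Y_2$ and $X_1Y_2-X_2Y_1$. By
Theorem~\ref{weyl}, $D_\lambda$ is the enveloping algebra of the motion
group of the plane.

\end{document}
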